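\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ag}{\mathfrak{a}} \nc{\bg}{\mathfrak{b}} \nc{\cg}{\mathfrak{c}}
\nc{\ggo}{\mathfrak{g}} \nc{\hgo}{\mathfrak{h}} \nc{\kg}{\mathfrak{k}}
\nc{\mg}{\mathfrak{m}} \nc{\ngo}{\mathfrak{n}} \nc{\pg}{\mathfrak{p}}
\nc{\qg}{\mathfrak{q}} \nc{\rg}{\mathfrak{r}} \nc{\sg}{\mathfrak{s}}
\nc{\ug}{\mathfrak{u}} \nc{\slg}{\mathfrak{sl}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}}
\nc{\la}{\langle} \nc{\ra}{\rangle}
\DeclareMathOperator{\Aff}{Aff} \DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
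\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Simply transitive affine actions on arbitrary Lie groups]{Simply transitive affine actions \\ on arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine action of a connected Lie group $G$ on a simply connected Lie group $H$ is determined by a morphism $\ggo \to \aff(\hgo)$ of Lie algebras. For nilpotent $H$, Der\'e and Origlia showed how to recognize from this morphism whether the action is simply transitive, first by means of an algebraic closure and recently by means of a polynomial identity. They asked for a criterion that is valid for all Lie groups.

We give such a criterion. The action is simply transitive exactly when its translational part is bijective, two traces agree over the nilradical of $\hgo$, and the indices of three quadratic forms satisfy one equation. A similar criterion characterizes the transitive actions. This determines which finite-dimensional real or complex post-Lie algebras are integrable, and which decompositions of a Lie algebra as a sum of two subalgebras give a factorization of the group. As an application, we prove a conjecture of Burde, Dekimpe and Monadjem on perfect Lie algebras.
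\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Simply transitive affine actions have been studied intensively since Milnor \cite{Mil} asked whether every solvable Lie group that is $1$-connected (connected and simply connected) has such an action on $\RR^n$. Benoist \cite{Ben} found a counterexample, whereas Dekimpe \cite{Dek} showed that an action always exists if $\RR^n$ may be replaced by a $1$-connected nilpotent Lie group $H$, with affine group $\Aff(H) = H \rtimes \Aut(H)$. For general $H$, simply transitive actions $\rho: G \to \Aff(H)$ are equivalent to the post-Lie groups of \cite{BGST} and to the Lie skew braces of \cite{DL}.

If $G$ is connected, then $\rho$ is determined by its derivative
\[
\varphi: \ggo \to \aff(\hgo) = \hgo \rtimes \Der(\hgo), \qquad X \mapsto (t(X), D(X)),
\]
so one would like to read off simple transitivity from $\varphi$. Burde, Dekimpe and Deschamps \cite{BDD} did this for nilpotent $G$ and $H$. Der\'e and Origlia extended their result to solvable $G$.

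\begin{theorem}[{\cite[Theorem 3.4]{DO1}}]\label{thm:DO}
Let $H$ be $1$-connected and nilpotent, let $\ggo \subset \aff(\hgo)$ be a solvable subalgebra and let $\ug$ be the ideal of nilpotent elements of its algebraic closure. The connected subgroup with Lie algebra $\ggo$ is simply transitive on $H$ exactly when $\dim \ggo = \dim \hgo$ and $\ug$ projects bijectively onto $\hgo$.
\end{theorem}

A morphism $\varphi$ with $t$ bijective amounts to a post-Lie algebra structure $x \cdot y$ on the pair $(\ggo,\hgo)$, see \cite{BDV}. This structure is called complete if the action is simply transitive. Write $R_y(x) = x \cdot y$. For abelian $\hgo$, completeness is equivalent to the nilpotency of all $R_y$, and also to the vanishing of their traces, by work of Helmstetter \cite{Hel}, Goldman and Hirsch \cite{GH} and Segal \cite{Seg}. Der\'e and Origlia treated $2$-step nilpotent $\hgo$ in \cite{DO2}. Very recently they proved in \cite[Theorem A]{DO3} that for any nilpotent $\hgo$ completeness is equivalent to the identity
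\begin{equation}\label{eq:DO}
\det\Big(\id + R_y + \sum_{l \geq 1} \frac{B_l}{l!} (\ad^{\hgo}_y)^l\Big) = 1 \qquad \text{for all } y \in \hgo,
\end{equation}
where the $B_l$ are the Bernoulli numbers. The general problem is posed as the main question in \cite[Section 2]{DO3}, see also \cite{DL}.

\begin{question}\label{q1}
Let $G$ and $H$ be arbitrary $1$-connected Lie groups. Which morphisms $\varphi: \ggo \to \aff(\hgo)$ correspond to simply transitive actions? Equivalently, which post-Lie algebra structures are complete?
\end{question}

\noindent Theorem \ref{thm:simple} answers this without any assumption on $G$ or $H$. The necessary and sufficient conditions are that $t$ is bijective, that
\[
\tr D(X) = \tr \ad_X \quad \text{whenever $t(X)$ lies in the nilradical of $\hgo$,}
\]
and that
\[
\nu(\bg) = \nu(\bg \cap \Der(\sg)) + \nu(\sg).
\]
Here $\sg$ is the quotient of $\hgo$ by its radical, $\bg$ is the normalizer of the image of $\ggo$ in $\aff(\sg)$, and $\nu$ is the negative index of the restriction of the Killing form of $\aff(\sg)$. All three conditions can be checked by linear algebra. The last one is void for solvable $H$, but in general it cannot be replaced by polynomial identities, see Example \ref{ex:sl2}.

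For nilpotent $\hgo$ it follows that only the linear term of \eqref{eq:DO} has to be checked. For solvable $\hgo$, and for all complex structures, completeness is equivalent to the single identity $\tr R_{x \cdot y} = 0$, see Theorem \ref{thm:post}. In Corollary \ref{cor:perfect} we deduce the conjecture of Burde, Dekimpe and Monadjem \cite{BDM2} that no post-Lie algebra structure exists when $\ggo$ is perfect and not semisimple while $\hgo$ is nilpotent or semisimple.

Our method does not require $G$ and $H$ to have the same dimension, so we also consider the following problem.

\begin{question}\label{q2}
Let $G$ and $H$ be arbitrary connected Lie groups. How can one decide from $\varphi$ whether an affine action of $G$ on $H$ is transitive?
\end{question}

\noindent The answer is Theorem \ref{thm:trans}. A special case is the classical problem of deciding whether a decomposition $\hgo = \ag_1 + \ag_2$ into subalgebras gives a factorization $H = A_1A_2$, to which we return in Section \ref{sec:fact}.

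Our treatment of the nilradical combines the unipotent radical, used as in Theorem \ref{thm:DO}, with the determinant of the evaluation map, used as in \cite{Hel,GH,DO3}. The main new step is Theorem \ref{thm:ss} on semisimple groups. Its proof uses the pseudo-Riemannian geometry of the Killing form.

\section{Background}\label{sec:back}

All Lie algebras are finite-dimensional, and they are real unless stated otherwise. Lie subgroups are not assumed to be closed.

\subsection{Open orbits}

Let a connected Lie group act smoothly on a connected manifold. The \emph{singular set} $E$ consists of the points where the fundamental vector fields do not span the tangent space. It is closed and invariant, and the open orbits are the connected components of its complement. Hence the action is transitive if and only if $E = \emptyset$. In particular, transitivity depends only on the fundamental vector fields, and it is unaffected by lifting the action to coverings.

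\begin{lemma}\label{lem:normal}
Let a connected Lie group $B$ act on a manifold and let $A$ be a normal Lie subgroup of $B$. If the orbit $A \cdot x$ is open, then $A \cdot x = B \cdot x$.
\end{lemma}

\begin{proof}
The $A$-orbits $A \cdot (b \cdot x) = b \cdot (A \cdot x)$ are open and partition the connected set $B \cdot x$.
\end{proof}

\subsection{Affine actions}

Let $H$ be a $1$-connected Lie group. We identify $\Aut(H)$ with $\Aut(\hgo)$, and we identify every tangent space of a Lie group with its Lie algebra by left translation. An element $c = (m,\alpha)$ of $\Aff(H)$ acts by $c \cdot h = m\alpha(h)$, so its differential at every point is $\alpha$. The bracket of $\aff(\hgo)$ is
\[
[(x,D),(x',D')] = \big([x,x'] + Dx' - D'x, \, [D,D']\big),
\]
and $p: \aff(\hgo) \to \hgo$ denotes the first projection. Define $\mu_h: \aff(\hgo) \to \hgo$ by letting $\mu_h(X)$ be the derivative of $\exp(sX) \cdot h$ at $s = 0$. Then $\mu_e = p$ and
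\begin{equation}\label{eq:mu}
\mu_{c \cdot h} \circ \Ad_c = \alpha \circ \mu_h, \qquad \text{so in particular} \qquad \mu_h = p \circ \Ad_{h^{-1}}.
\end{equation}

Now let $G$ be connected and let $\rho: G \to \Aff(H)$ have derivative $\varphi = (t,D)$ with $t$ bijective. We put
\[
\Delta(h) = \det(\mu_h \circ \varphi \circ t^{-1}), \qquad \chi(X) = \tr D(X) - \tr \ad_X
\]
for $h \in H$ and $X \in \ggo$. The function $\Delta$ is analytic, $\Delta(e) = 1$, and the zero set of $\Delta$ is the singular set. If $c = (m,\alpha)$ normalizes $\varphi(\ggo)$, then \eqref{eq:mu} gives
\begin{equation}\label{eq:Delta}
\Delta(c \cdot h) = \frac{\det \alpha}{\det\big(\Ad_c|_{\varphi(\ggo)}\big)} \, \Delta(h).
\end{equation}
Thus $g \mapsto \Delta(g \cdot e)$ is a morphism $G \to \RR_{>0}$ with derivative $\chi$, and $d\Delta_e \circ t = \chi$.

\subsection{Linear algebraic groups}

A real algebraic group is the group of real points of a linear algebraic group defined over $\RR$. It has finitely many connected components. We need the following classical results.

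\begin{itemize}
\item[(F1)] A real algebraic group is a semidirect product $U \rtimes M$ of its unipotent radical $U$ and a reductive algebraic subgroup $M$, called a Levi subgroup. Every reductive algebraic subgroup is conjugate to a subgroup of $M$. See \cite{Mos2}.
\item[(F2)] A reductive real algebraic subgroup $M$ of $\Gl(W)$ is closed under taking adjoints for some inner product on $W$. The orthogonal elements of $M$ then form a maximal compact subgroup. See \cite{Mos1}.
\item[(F3)] In a Lie group with finitely many components, every compact subgroup lies in a maximal one. The maximal compact subgroups are conjugate, and their inclusions are homotopy equivalences. See \cite[Chapter XV]{Hoc}.
\item[(F4)] The ring of regular functions on a $1$-connected complex semisimple group is a unique factorization domain \cite{Pop}, and its units are the non-zero constants \cite{Ros}.
\end{itemize}

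\subsection{Trace forms}

The negative index of a real symmetric bilinear form is the largest dimension of a negative definite subspace.

\begin{lemma}\label{lem:form}
Let $C = U \rtimes M$ be a real algebraic group as in \textup{(F1)}, and let $\pi$ be a real algebraic representation of $C$ with $d\pi$ injective on $\mg$. Then the form $\tr(d\pi(X) \, d\pi(Y))$ on $\cg$ has rank $\dim M$. Its negative index is the dimension of a maximal compact subgroup of $C$.
\end{lemma}

\begin{proof}
The group $U$ acts trivially on the composition factors of $\pi$, so $\ug$ lies in the kernel of the form. By (F2), $d\pi(\mg)$ is the sum of a space of skew-symmetric maps and a space of symmetric maps. The form is negative definite on the first and positive definite on the second. Since $\pi|_M$ has finite kernel, the first space has the dimension of a maximal compact subgroup of $M$. This is also the corresponding dimension for $C$, because every compact subgroup of $C$ embeds in $C/U \cong M$.
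\end{proof}

We apply this in two situations. If $N$ is a $1$-connected nilpotent Lie group, then $\Aff(N)$ is a real algebraic group in which $N$ is a unipotent normal subgroup. A reductive subgroup meets $N$ trivially, so the lemma applies to any algebraic subgroup of $\Aff(N)$, with $\pi$ the projection to $\Aut(\ngo)$. If $\sg$ is semisimple, we identify
\begin{equation}\label{eq:affs}
\aff(\sg) \cong \sg \oplus \sg, \qquad (x, \ad_y) \mapsto (x+y, y).
\end{equation}
Then $\sg$ becomes the first summand and $\Der(\sg)$ becomes the diagonal. Here we take for $\pi$ the adjoint representation on $\sg \oplus \sg$.

\begin{definition}
If $\ngo$ is nilpotent and $\cg \subset \aff(\ngo)$ is a subalgebra, then $r(\cg)$ denotes the rank of the form $((x,D),(x',D')) \mapsto \tr(DD')$ on $\cg$. If $\sg$ is semisimple and $\bg \subset \aff(\sg)$ is a subalgebra, then $\nu(\bg)$ denotes the negative index of the restriction to $\bg$ of the Killing form of $\aff(\sg)$.
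\end{definition}

\noindent For the Lie algebras of algebraic subgroups, $r$ is thus the dimension of a Levi subgroup and $\nu$ is the dimension of a maximal compact subgroup.

\section{Main results}\label{sec:main}

Let $G$ be connected, let $H$ be $1$-connected and let $\rho: G \to \Aff(H)$ have derivative $\varphi = (t,D)$. We write $\rg$ for the radical of $\hgo$, $\ngo$ for its nilradical (the largest nilpotent ideal) and $\sg = \hgo/\rg$. The corresponding subgroups $R$ and $N$ are closed and $1$-connected, and $H/R$ and $H/N$ are $1$-connected.

Every derivation of $\hgo$ maps $\rg$ into $\ngo$, see \cite[Chapter III]{Jac}. Hence $t^{-1}(\rg)$ and $t^{-1}(\ngo)$ are subalgebras of $\ggo$. The corresponding connected subgroups $G_R$ and $G_N$ act affinely on $R$ and on $N$, while $G$ acts affinely on $H/R$ and on $H/N$. We first split the problem into a nilpotent and a semisimple part.

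\begin{proposition}\label{prop:red}
The group $G$ is transitive on $H$ if and only if $t$ is surjective, $G_N$ is transitive on $N$ and $G$ is transitive on $H/R$.
\end{proposition}

\begin{proof}
Suppose that $G$ is transitive on $H$. Then $t$ is surjective and $G$ is transitive on $H/R$ and on $H/N$. As $H/N$ is $1$-connected, the stabilizer of the coset $N$ is connected. Its Lie algebra is $t^{-1}(\ngo)$, so it equals $G_N$. Every $g$ with $g \cdot e \in N$ lies in this stabilizer, so $G_N$ is transitive on $N$.

Conversely, assume the three conditions. The group $G_R$ acts on the vector group $R/N$ by translations, because $D(X)\rg \subset \ngo$. This action is transitive since $t$ is surjective. Hence any point of $H$ can be moved into $R$ by $G$, then into $N$ by $G_R$, and finally to $e$ by $G_N$.
\end{proof}

\subsection{The nilpotent part}

In this subsection $N$ is any $1$-connected nilpotent Lie group. The equivalence of (a) and (c) below is the well-known principle that also underlies Theorem \ref{thm:DO}.

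\begin{proposition}\label{prop:nil}
Let $C \subset \Aff(N)$ be a real algebraic subgroup with $p(\cg) = \ngo$. The following are equivalent.
\begin{itemize}
\item[(a)] The identity component of $C$ is transitive on $N$.
\item[(b)] $r(\cg) = r(\cg \cap \Der(\ngo))$.
\item[(c)] The unipotent radical $U$ of $C$ is transitive on $N$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M_0$ be a Levi subgroup of the stabilizer $C_0 = C \cap \Aut(N)$ of $e$, and choose a Levi subgroup $M \supset M_0$ of $C$. By Lemma \ref{lem:form}, condition (b) says that $\dim M = \dim M_0$.

Assume (a). A Levi subgroup of $\Aut(N)$ is also a Levi subgroup of $\Aff(N)$. So by (F1) the group $M$ is conjugate in $\Aff(N)$ to a subgroup of $\Aut(N)$, and therefore fixes a point of $N$. By transitivity, a conjugate of $M$ in $C$ lies in $C_0$. Hence $\dim M \leq \dim M_0$, which gives (b).

Assume (b). Then $\cg = \ug + \mg_0$ and $p(\mg_0) = 0$, so $p(\ug) = \ngo$ and $U \cdot e$ is open. The group $NU$ is unipotent, hence connected and nilpotent. So there is a chain of connected subgroups from $U$ to $NU$, each normal in the next. Lemma \ref{lem:normal} now gives $U \cdot e = NU \cdot e = N$, which is (c). Finally, (c) implies (a) because $U$ is connected.
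\end{proof}

\begin{corollary}\label{cor:nil}
Let a connected Lie group $G$ act affinely on $N$, with $t: \ggo \to \ngo$ bijective. The action is transitive if and only if $\tr D(X) = \tr \ad_X$ for all $X \in \ggo$.
\end{corollary}

\begin{proof}
If $\chi = 0$, then $\Delta = 1$ on the open orbit $G \cdot e$, and hence on all of $N$ by analyticity. So the singular set is empty.

Conversely, suppose that $G$ is transitive. The normalizer $C$ of $\varphi(\ggo)$ in $\Aff(N)$ is algebraic and contains $\rho(G)$. Its unipotent radical $U$ is transitive by Proposition \ref{prop:nil}. For $c \in U$ both determinants in \eqref{eq:Delta} equal $1$. Thus $\Delta$ is constant and $\chi = d\Delta_e \circ t = 0$.
\end{proof}

\subsection{The semisimple part}

In this subsection $\sg$ is any real semisimple Lie algebra, with Killing form $\la \cdot, \cdot \ra$. Let $S_\CC$ be the $1$-connected complex group with Lie algebra $\sg_\CC$. It is an algebraic group defined over $\RR$, and we let $S$ be the identity component of its group of real points.

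Fix a Cartan decomposition $\sg = \kg \oplus \pg$. The Killing form is negative definite on $\kg$ and positive definite on $\pg = \kg^\perp$. The connected subgroup $K$ with Lie algebra $\kg$ is a maximal compact subgroup of $S$, and $(k,v) \mapsto k \exp v$ is a diffeomorphism $K \times \pg \to S$. We call the submanifolds $aKb$ with $a,b \in S$ the \emph{cores} of $S$.

Under \eqref{eq:affs}, the affine action becomes the action $(a,b) \cdot z = azb^{-1}$ of $S \times S$ on $S$, and
\[
\mu_z(X,Y) = \Ad_{z^{-1}} X - Y.
\]
This action preserves the pseudo-Riemannian metric given by the Killing form, and it permutes the cores transitively.

In the next four lemmas, $B \subset S \times S$ is a connected Lie subgroup that has an open orbit on $S$, and $E$ is its singular set. Note that $E$ is the zero set of a non-zero analytic function, namely a sum of squares of minors of $\mu_z|_\bg$. In particular, $E$ has empty interior. In a statement about a single core we may assume that this core is $K$, by replacing $B$ with a conjugate.

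The first lemma is a case of the familiar fact that a Killing field has constant inner product with the velocity of a geodesic.

\begin{lemma}\label{lem:geo}
If a non-zero vector $v \in \sg$ is orthogonal to $\mu_z(\bg)$, then $z \exp(sv) \in E$ for all $s \in \RR$.
\end{lemma}

\begin{proof}
Since $\Ad_{\exp(sv)} v = v$, we have for all $(X,Y) \in \bg$ that
\[
\la v, \mu_{z\exp(sv)}(X,Y) \ra = \la v, \Ad_{\exp(-sv)} \Ad_{z^{-1}} X - Y \ra = \la v, \mu_z(X,Y) \ra = 0. \qedhere
\]
\end{proof}

Next we show that every core detects the singular set. We minimize a norm function, in the spirit of Kempf and Ness \cite{KN}.

\begin{lemma}\label{lem:meetE}
If $E \neq \emptyset$, then $E$ meets every core.
\end{lemma}

\begin{proof}
We may take the core to be $K$. The function $\psi(k \exp v) = \frac12 \la v,v \ra$, with $k \in K$ and $v \in \pg$, is smooth, proper and non-negative on $S$. The velocity of a curve $z = k \exp v$ is
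\[
w = e^{-\ad_v}(k^{-1}k') + \sum_{j \geq 0} \frac{(-\ad_v)^j}{(j+1)!} \, v'.
\]
As $v$ is orthogonal to $\kg$ and to the image of $\ad_v$, we get $\la v,w \ra = \la v,v' \ra$. In other words, $d\psi_z = \la v, \cdot \ra$.

Let $z = k \exp v$ minimize $\psi$ on the closed set $E$. If $v = 0$, then $z \in E \cap K$. Otherwise we use that $B \cdot z \subset E$, so that $d\psi_z$ vanishes on $\mu_z(\bg)$. Lemma \ref{lem:geo} then gives $k = z\exp(-v) \in E$.
\end{proof}

\begin{lemma}\label{lem:notinE}
For every core $\Gamma$, the set $E \cap \Gamma$ has empty interior in $\Gamma$.
\end{lemma}

\begin{proof}
We may take $\Gamma = K$. If the statement fails, then $K \subset E$ by analyticity. The map $\Theta: B \times K \to S$, $(g,k) \mapsto g \cdot k$, then takes its values in $E$. By equivariance, it attains its maximal rank at a point of the form $(e,k_0)$. By the constant rank theorem, $\Theta$ restricts to a submersion from a neighborhood of this point onto a submanifold $Z \subset E$. By construction,
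\[
\mu_z(\bg) \subset T_zZ \quad \text{for all } z \in Z, \qquad \text{and} \qquad \kg \subset T_{k_0}Z.
\]
The second inclusion shows that $(T_{k_0}Z)^\perp \subset \pg$. The form is definite on this subspace, so $\sg = T_{k_0}Z \oplus (T_{k_0}Z)^\perp$.

Consider the map $(z,v) \mapsto z \exp v$ on the vector bundle $(TZ)^\perp$ over $Z$. By the decomposition just obtained, its differential at $(k_0,0)$ is bijective, so its image has interior points. By the first inclusion and Lemma \ref{lem:geo}, this image lies in $E$. This is a contradiction.
\end{proof}

There may be several open orbits. The key point is that none of them can avoid a core.

\begin{lemma}\label{lem:meetO}
Every open orbit $\Omega$ of $B$ meets every core.
\end{lemma}

\begin{proof}
We first construct a relative invariant. The set
\[
E_\CC = \{ z \in S_\CC : \mu_z(\bg_\CC) \neq \sg_\CC \}
\]
is a proper Zariski closed subset of $S_\CC$. It is $B$-invariant and $E_\CC \cap S = E$. The union of its components of codimension one is $B$-invariant as well. By (F4), the ideal of this union has a single generator $P$, where $P = 1$ if there are no such components. For $g \in B$, the function $z \mapsto P(g \cdot z)$ generates the same ideal, so by (F4) it is a non-zero constant multiple of $P$.

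Let $F$ be the restriction of $|P|^2$ to $S$. Then $E = F^{-1}(0) \cup E'$, where $E'$ is a closed semialgebraic subset of $S$ of codimension at least two. Let $\Omega'$ be the connected component of $\{F > 0\}$ that contains $\Omega$. The set $\Omega' \setminus E = \Omega' \setminus E'$ is connected and dense in $\Omega'$. Since $\Omega$ is a component of $S \setminus E$, it follows that $\Omega = \Omega' \setminus E$. By Lemma \ref{lem:notinE} it therefore suffices to show that the open set $\Omega'$ meets every core.

Put $f = \log F$ on $\Omega'$, and define its gradient $\xi: \Omega' \to \sg$ by $df_z = \la \xi(z), \cdot \ra$. The elements of $B$ are isometries and change $f$ by additive constants. Hence $\la \xi,\xi \ra$ is equal to a constant $\gamma$ on $\Omega$, and by density on $\Omega'$.

Given a core $a_1Kb_1$, choose smooth paths $a_s, b_s$ in $S$ for $0 \leq s \leq 1$, ending at $a_1, b_1$, with $a_0 \in \Omega$ and $b_0 = e$. Put $z_s(k) = a_skb_s$ for $k \in K$. At each of its points, the core $z_s(K)$ has tangent space $\Ad_{b_s^{-1}} \kg$, whose orthogonal complement $\pg_s = \Ad_{b_s^{-1}} \pg$ is positive definite. Let $w_s(k)$ be the orthogonal projection of the velocity $\partial_s z_s(k)$ to $\pg_s$. By compactness there is a $\kappa > 0$ with
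\[
|\gamma| \, \la w_s(k), w_s(k) \ra \leq \kappa^2 \qquad \text{for all } (s,k) \in [0,1] \times K.
\]
Let $u$ be equal to $F$ on $\Omega'$ and to $0$ elsewhere. It is continuous, since $F$ vanishes on the boundary of $\Omega'$. So $m(s) = \max_{k \in K} u(z_s(k))$ is continuous, and $m(0) > 0$. We claim that
\begin{equation}\label{eq:dini}
\liminf_{\varepsilon \to 0^+} \frac{m(s+\varepsilon) - m(s)}{\varepsilon} \geq -\kappa \, m(s) \qquad \text{for } 0 \leq s < 1.
\end{equation}

This is clear if $m(s) = 0$. Otherwise the maximum is attained at a point $z = z_s(k)$ of $\Omega'$. There $df$ vanishes on the tangent space of the core, so $\xi(z) \in \pg_s$. The Cauchy--Schwarz inequality in $\pg_s$ gives
\[
|\partial_s f(z_s(k))| = |\la \xi(z), w_s(k) \ra| \leq \kappa.
\]
For small $\varepsilon$ we have $m(s+\varepsilon) \geq \exp f(z_{s+\varepsilon}(k))$, with equality at $\varepsilon = 0$. This proves \eqref{eq:dini}.

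By \eqref{eq:dini}, the continuous function $e^{\kappa s}m(s)$ has non-negative lower right Dini derivative, so it is non-decreasing. Hence $m(1) > 0$, which means that $\Omega'$ meets $a_1Kb_1$.
\end{proof}

\begin{theorem}\label{thm:ss}
Let $\bg \subset \aff(\sg)$ be the Lie algebra of a real algebraic subgroup, and let $B \subset S \times S$ be the identity component of that subgroup. If $p(\bg) = \sg$, then
\[
\nu(\bg) \leq \nu(\bg \cap \Der(\sg)) + \nu(\sg),
\]
with equality if and only if $B$ is transitive on $S$.
\end{theorem}

\begin{proof}
The orbit $\Omega = B \cdot e$ is open. The stabilizer $B_0$ of $e$ has Lie algebra $\bg_0 = \bg \cap \Der(\sg)$ and is an open subgroup of a real algebraic group. Choose maximal compact subgroups $K_0 \subset K_B$ of $B_0 \subset B$. By Lemma \ref{lem:form},
\[
\dim K_B = \nu(\bg), \qquad \dim K_0 = \nu(\bg_0), \qquad \dim K = \nu(\sg).
\]

By (F3), $K_B$ lies in a conjugate of $K \times K$, so it preserves some core $\Gamma$. Lemma \ref{lem:meetO} provides a point $z \in \Gamma \cap \Omega$. The stabilizer of $z$ in $K_B$ is a compact subgroup of a conjugate of $B_0$, so it has dimension at most $\nu(\bg_0)$. Therefore
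\[
\nu(\bg) - \nu(\bg_0) \leq \dim (K_B \cdot z) \leq \dim \Gamma = \nu(\sg).
\]
If equality holds, then $K_B \cdot z$ is open and closed in the connected manifold $\Gamma$. So $\Gamma = K_B \cdot z \subset \Omega$ does not meet $E$. By Lemma \ref{lem:meetE} we get $E = \emptyset$, and $B$ is transitive.

Conversely, suppose that $B$ is transitive, so that $S \cong B/B_0$. By (F3) and the exact homotopy sequences, the inclusion $K_B/K_0 \to B/B_0$ is a homotopy equivalence. Hence the closed manifolds $K_B/K_0$ and $K$ are homotopy equivalent. Their homology modulo $2$ shows that they have the same dimension, which is the required equality.
\end{proof}

\noindent The comparison of dimensions in the last paragraph is a standard argument in the theory of factorizations, see for instance \cite[Proposition 4.3]{Akh}.

\subsection{The general case}

We return to an arbitrary morphism $\varphi = (t,D): \ggo \to \aff(\hgo)$, with $\ngo$ the nilradical of $\hgo$ and $\sg = \hgo/\rg$. It determines the subalgebra
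\[
\ag_\ngo = \big\{ (t(X), D(X)|_\ngo) : X \in t^{-1}(\ngo) \big\} \subset \aff(\ngo),
\]
as well as the image $\ag_\sg$ of $\varphi(\ggo)$ under the natural map $\aff(\hgo) \to \aff(\sg)$. Let $\cg$ be the normalizer of $\ag_\ngo$ in $\aff(\ngo)$, and let $\bg$ be the normalizer of $\ag_\sg$ in $\aff(\sg)$. With this notation we can answer Question \ref{q2}.

\begin{theorem}\label{thm:trans}
Let $G$ and $H$ be connected Lie groups. An affine action of $G$ on $H$ with derivative $\varphi = (t,D)$ is transitive if and only if
\begin{enumerate}
\item $t$ is surjective,
\item $r(\cg) = r(\cg \cap \Der(\ngo))$, and
\item $\nu(\bg) = \nu(\bg \cap \Der(\sg)) + \nu(\sg)$.
\end{enumerate}
\end{theorem}

\begin{proof}
After passing to universal covers, we may assume that $H$ is $1$-connected. Condition (1) is necessary, so we assume that it holds. Then $p(\ag_\ngo) = \ngo$ and $p(\ag_\sg) = \sg$. Being normalizers, $\cg$ and $\bg$ are Lie algebras of real algebraic subgroups.

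By Lemma \ref{lem:normal}, $G_N$ is transitive on $N$ if and only if the connected group with Lie algebra $\cg$ is. By Proposition \ref{prop:nil} this is equivalent to (2).

Since $H/R$ is the universal cover of $S$, the group $G$ is transitive on $H/R$ if and only if the connected subgroup of $S \times S$ with Lie algebra $\ag_\sg$ is transitive on $S$. By Lemma \ref{lem:normal} and Theorem \ref{thm:ss} this is equivalent to (3). Proposition \ref{prop:red} concludes the proof.
\end{proof}

For simply transitive actions the second condition becomes linear. This gives the answer to Question \ref{q1}.

\begin{theorem}\label{thm:simple}
Let $G$ be a connected and $H$ a $1$-connected Lie group. An affine action of $G$ on $H$ with derivative $\varphi = (t,D)$ is simply transitive if and only if
\begin{enumerate}
\item $t$ is bijective,
\item $\tr D(X) = \tr \ad_X$ for all $X \in \ggo$ with $t(X) \in \ngo$, and
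\item $\nu(\bg) = \nu(\bg \cap \Der(\sg)) + \nu(\sg)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) is necessary, so we assume that it holds. If the action is transitive, then the orbit map $G \to H$ is a covering, and hence a bijection because $H$ is $1$-connected. So we only have to characterize transitivity. By Proposition \ref{prop:red} and the previous proof, it remains to show that (2) holds if and only if $G_N$ is transitive on $N$.

Write $\ggo_1 = t^{-1}(\ngo)$. By Corollary \ref{cor:nil}, $G_N$ is transitive on $N$ if and only if
\begin{equation}\label{eq:small}
\tr (D(X)|_\ngo) = \tr (\ad_X|_{\ggo_1}) \qquad \text{for all } X \in \ggo_1.
\end{equation}
For $X \in \ggo_1$ and $Y \in \ggo$ we have
\[
t([X,Y]) - D(X)t(Y) = [t(X),t(Y)] - D(Y)t(X) \in \ngo.
\]
So the isomorphism $\ggo/\ggo_1 \to \hgo/\ngo$ induced by $t$ intertwines $\ad_X$ and $D(X)$. The traces on these two quotients agree, and adding them to \eqref{eq:small} shows that \eqref{eq:small} is equivalent to (2).
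\end{proof}

\section{Checking the conditions}\label{sec:comp}

The conditions of Theorems \ref{thm:trans} and \ref{thm:simple} involve neither algebraic closures nor Jordan decompositions. The radical $\rg$ is the orthogonal complement of $[\hgo,\hgo]$ for the Killing form. By Lie's theorem, $\ngo$ consists of those $x \in \rg$ for which $\tr(\ad_x T) = 0$ for all $T$ in the unital associative algebra generated by $\ad(\rg)$. The normalizers $\bg$ and $\cg$ are solution spaces of linear systems, and $r$ and $\nu$ are found by completing squares.

The first example concerns the trace condition.

\begin{example}
The morphism $\RR \to \aff(\RR)$, $x \mapsto (x,x)$, from \cite[Example 4.3]{DO1} has $t$ bijective. It is not simply transitive, since $\tr D(x) = x$ and $\ad_x = 0$.

On the other hand, a $1$-connected group acts simply transitively on itself by left translations, with $D = 0$. If the group is not unimodular, then $\tr D(X) \neq \tr \ad_X$ for some $X$. So condition (2) of Theorem \ref{thm:simple} cannot be imposed on all of $\ggo$, even for solvable $H$.
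\end{example}

The second example explains why a signature has to appear.

\begin{example}\label{ex:sl2}
Let $\hgo = \slg(2,\RR)$, let $\ag_2$ be the subalgebra of upper triangular matrices and let $\ag_1$ be spanned by
\[
x_\varepsilon = \begin{pmatrix} 0 & \varepsilon \\ 1 & 0 \end{pmatrix}, \qquad \varepsilon \in \RR.
\]
Consider $\ggo = \ag_1 \oplus \ag_2 \subset \hgo \oplus \hgo = \aff(\hgo)$. For every $\varepsilon$ we have $\ggo \cong \RR \oplus \aff(\RR)$, the map $t(x,y) = x - y$ is bijective, and condition (2) of Theorem \ref{thm:simple} is void.

The normalizer is $\bg = \bg_1 \oplus \ag_2$, where $\bg_1 = \ag_1$ for $\varepsilon \neq 0$, and $\bg_1$ is the lower triangular subalgebra for $\varepsilon = 0$. The Killing form is positive semidefinite on both triangular subalgebras, and $\la x_\varepsilon, x_\varepsilon \ra = 8\varepsilon$. So $\nu(\bg) = 1$ for $\varepsilon < 0$ and $\nu(\bg) = 0$ otherwise, while always $\nu(\bg \cap \Der(\hgo)) = 0$ and $\nu(\hgo) = 1$. Hence the action on the $1$-connected group $H$ is simply transitive exactly for $\varepsilon < 0$. The value $\varepsilon = -1$ gives the Iwasawa decomposition.

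Thus simple transitivity is not a closed condition, even if $\ggo$ and $\hgo$ are fixed and $t$ is required to be bijective. In particular, no system of identities such as \eqref{eq:DO} can characterize it in general. Moreover, the cases $\varepsilon = 1$ and $\varepsilon = -1$ are conjugate over $\CC$ by the matrix $\operatorname{diag}(i,1)$. So the invariance under complexification, proved for nilpotent $H$ in \cite[Theorem 4.1]{DO3}, fails for general $H$.
\end{example}

\section{Complete post-Lie algebra structures}\label{sec:post}

Let $\ggo$ and $\hgo$ be Lie algebras on the same real or complex vector space $V$. A \emph{post-Lie algebra structure} on $(\ggo,\hgo)$ is a bilinear product $x \cdot y = L_x(y) = R_y(x)$ such that $\varphi(x) = (x,L_x)$ is a morphism $\ggo \to \aff(\hgo)$, see \cite{BDV}. Explicitly, $L$ is a morphism $\ggo \to \Der(\hgo)$ and
\begin{equation}\label{eq:post}
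[x,y]_\ggo = [x,y]_\hgo + x \cdot y - y \cdot x.
\end{equation}
As in \cite{DO3}, the structure is \emph{complete} if the corresponding action of $1$-connected groups is simply transitive. By \eqref{eq:post},
\[
\chi(x) = \tr L_x - \tr \ad^\ggo_x = \tr R_x - \tr \ad^\hgo_x.
\]
The last trace vanishes for $x \in \ngo$, so Theorem \ref{thm:simple} takes the following form.

\begin{corollary}\label{cor:post}
A real post-Lie algebra structure is complete if and only if $\tr R_x = 0$ for all $x \in \ngo$ and $\nu(\bg) = \nu(\bg \cap \Der(\sg)) + \nu(\sg)$. In particular, for nilpotent $\hgo$ it is complete if and only if $\tr R_x = 0$ for all $x \in V$.
\end{corollary}

In two large classes the criterion can be stated in terms of the product alone.

\begin{theorem}\label{thm:post}
A real or complex post-Lie algebra structure that satisfies
\begin{equation}\label{eq:trace}
\tr R_{x \cdot y} = 0 \qquad \text{for all } x,y \in V
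\end{equation}
is complete. Conversely, a complete structure satisfies \eqref{eq:trace} if $\hgo$ is solvable or if the structure is complex.
\end{theorem}

\begin{proof}
The map $\ad^\hgo_{x \cdot y} = [L_x, \ad^\hgo_y]$ has trace zero, so \eqref{eq:trace} says that $\chi$ vanishes on $V \cdot V$. For a complex structure, the traces of the underlying real structure are twice the real parts of the complex traces. So it suffices to prove the first statement over $\RR$.

Assume \eqref{eq:trace}. Since $\chi$ always vanishes on $[\ggo,\ggo]$, it vanishes on $[\hgo,\hgo]$ by \eqref{eq:post}. Hence $\chi$ is the derivative of a morphism $\ell: H \to \RR$. Write $\rho(g) = (g \cdot e, \alpha_g)$. From $\chi \circ L_x = 0$ we get $\ell \circ \alpha_g = \ell$, so $g \mapsto \ell(g \cdot e)$ is a morphism $G \to \RR$ with derivative $\chi$. The same holds for $g \mapsto \log \Delta(g \cdot e)$. Therefore $\Delta = e^{\ell}$ on the open orbit $G \cdot e$, and by analyticity on all of $H$. So $\Delta$ has no zeros and the action is transitive. As in the proof of Theorem \ref{thm:simple}, it is then simply transitive.

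Now assume that the structure is complete. Then $\chi$ vanishes on $\ngo$ by Theorem \ref{thm:simple}. In the complex case the theorem gives this for the real part of $\chi$, which is enough because $\ngo$ is a complex subspace. If $\hgo$ is solvable, then every derivation maps $\hgo$ into $\ngo$. So $V \cdot V \subset \ngo$ and \eqref{eq:trace} follows.

Finally, let the structure be complex. We now take $\Delta$ to be the complex determinant, for which \eqref{eq:Delta} holds with complex determinants and $d\Delta_e = \chi$. Let $\qg$ be a Levi subalgebra of $\hgo$ and let $Q \subset H$ be the corresponding $1$-connected complex semisimple group. Holomorphic representations of $Q$ are algebraic, so $\Delta|_Q$ is a regular function by \eqref{eq:mu}. It has no zeros, so it is constant by (F4). Hence $\chi$ vanishes on $\qg$. Every derivation maps $\hgo = \qg + \rg$ into $[\hgo,\hgo] + \ngo = \qg + \ngo$, so $\chi$ vanishes on $V \cdot V$.
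\end{proof}

In particular, a real structure has a complete complexification exactly when it satisfies \eqref{eq:trace}. So completeness is invariant under complexification for all solvable $\hgo$.

Theorem \ref{thm:post} also restricts the pairs $(\ggo,\hgo)$ that admit a structure at all. Burde, Dekimpe and Monadjem proved in \cite{BDM1} that over $\CC$ a semisimple $\ggo$ forces $\hgo \cong \ggo$. In \cite{BDM2} they conjectured that no structure exists if $\ggo$ is perfect and not semisimple while $\hgo$ is nilpotent, simple or semisimple, and they proved special cases. For abelian $\hgo$ this goes back to Helmstetter \cite{Hel}.

\begin{corollary}\label{cor:perfect}
Let $(\ggo,\hgo)$ be a pair of complex Lie algebras with a post-Lie algebra structure. Assume that $\ggo$ is perfect, or that $\ggo$ is unimodular and $\hgo$ is semisimple. Then the structure is complete, and $\ggo$ and $\hgo$ have isomorphic Levi subalgebras. In particular, if $\ggo$ is perfect and not semisimple, then $\hgo$ is neither solvable nor semisimple.
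\end{corollary}

\begin{proof}
Under either assumption $\tr L_x = \tr \ad^\ggo_x = 0$ for all $x$. So $\chi = 0$, the structure is complete by Theorem \ref{thm:post}, and $G$ is diffeomorphic to $H$. A $1$-connected complex Lie group is homotopy equivalent to the compact real form of its semisimple Levi factor. By a theorem of Scheerer \cite{Sch}, homotopy equivalent $1$-connected compact Lie groups are isomorphic. Hence the Levi subalgebras are isomorphic.

If $\ggo$ is perfect and not semisimple, then the dimension of its Levi subalgebra lies strictly between $0$ and $\dim V$. The same then holds for $\hgo$.
\end{proof}

\noindent The last statement only uses that the two compact groups have the same dimension, so it does not depend on Scheerer's theorem.

\section{Factorizations of Lie groups}\label{sec:fact}

Let $A_1$ and $A_2$ be connected Lie subgroups of a connected Lie group $H$. If $H = A_1A_2$, then $\hgo = \ag_1 + \ag_2$. The converse holds for compact $H$ and, by work of Onishchik, for reductive algebraic subgroups of reductive groups, see \cite{Oni,Akh}. Example \ref{ex:sl2} shows that it fails in general.

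The set $A_1A_2$ is the orbit of $e$ under the affine action $(a_1,a_2) \cdot h = a_1ha_2^{-1}$ of $A_1 \times A_2$, for which
\[
t(x_1,x_2) = x_1 - x_2, \qquad D(x_1,x_2) = \ad_{x_2}.
\]
So Theorem \ref{thm:trans} decides in every case whether $H = A_1A_2$. For closed $A_2$, this is the same as deciding whether $A_1$ is transitive on the homogeneous space $H/A_2$. We write out two cases.

\begin{corollary}
Assume that $\hgo = \ag_1 + \ag_2$.
\begin{enumerate}
\item Let $\hgo$ be semisimple and let $\bg_i$ be the normalizer of $\ag_i$ in $\hgo$. Then $H = A_1A_2$ if and only if
\[
\nu(\bg_1) + \nu(\bg_2) = \nu(\bg_1 \cap \bg_2) + \nu(\hgo),
\]
where $\nu$ is the negative index of the restriction of the Killing form of $\hgo$.
\item Let $\hgo$ be solvable and $\ag_1 \cap \ag_2 = 0$. Then $H = A_1A_2$ if and only if the trace of $\ad_{x_1}$ on $\ag_1$ equals the trace of $\ad_{x_2}$ on $\hgo/\ag_2$ for all $x_1 \in \ag_1$ and $x_2 \in \ag_2$ with $x_1 - x_2 \in \ngo$.
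\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, the normalizer of $\ag_1 \oplus \ag_2$ in $\hgo \oplus \hgo$ is $\bg_1 \oplus \bg_2$. It meets the diagonal in a copy of $\bg_1 \cap \bg_2$, on which the form is twice the Killing form of $\hgo$. Now apply Theorem \ref{thm:trans}.

In the second case $t$ is bijective, so the action is transitive if and only if its lift to the universal covers is simply transitive. Moreover,
\[
\chi(x_1,x_2) = \tr(\ad_{x_2}|_\hgo) - \tr(\ad_{x_2}|_{\ag_2}) - \tr(\ad_{x_1}|_{\ag_1}).
\]
The statement follows from Theorem \ref{thm:simple}.
\end{proof}

\end{document}
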